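\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Sharp uniqueness results for degenerate nonlinear\\ Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the equation $\rho_t-\Delta\beta(\rho)+\dv(Db^*(\rho))=0$ in $(0,\infty)\times\Rd$. Barbu and R\"ockner proved uniqueness of mild and of distributional solutions when $g=b^*\circ\beta^{-1}$ is Lipschitz, and left open whether distributional solutions are unique without such a condition. We show that the condition can be removed for bounded solutions with nonnegative initial data. It cannot be removed for sign-changing solutions, nor for unbounded probability solutions, even if $\dv D=0$. For data of arbitrary sign, the Fokker--Planck operator is $m$-accretive in $L^1$, and mild solutions are unique, if $g$ is locally $\frac12$-H\"older with growth of order $p<\frac d{d-1}$. Both exponents are optimal for $d\ge2$. In particular, the signed porous medium equation with a continuous divergence-free drift has the uniqueness property for $1\le m\le2$ and may lose it for every $m>2$.
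\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear Fokker--Planck equation (NFPE)
\begin{equation}\label{FP}
\rho_t-\Delta\beta(\rho)+\dv(D(x)b^*(\rho))=0\ \text{ in }(0,\infty)\times\Rd,\qquad \rho(0)=\rho_0,
\end{equation}
where $b^*(r)=b(r)r$. It governs the time marginal densities $\rho(t)$ of the McKean--Vlasov equation
\begin{equation}\label{SDE}
dX(t)=D(X(t))\,b(\rho(t,X(t)))\,dt+\sqrt{\frac{2\beta(\rho(t,X(t)))}{\rho(t,X(t))}}\;dW(t).
\end{equation}
Barbu and R\"ockner \cite{BR23} consider the following hypotheses.
\begin{itemize}
\item[(i)] $\beta\in C^2(\R)$, $|\beta(r)|\le C|r|$, and $\beta'(r)>0$ for $r\neq0$.
\item[(ii)] $D\in L^\infty(\Rd;\Rd)$, $(\dv D)^-\in L^\infty$, and $\dv D\in L^\ell_\loc$, where $\ell>d/2$ if $d\ge2$ and $\ell=1$ if $d=1$.
\item[(iii)] $b\in C^1(\R)$ is bounded and nonnegative.
\item[(iv)] $|b^*(r)-b^*(\bar r)|\le C|\beta(r)-\beta(\bar r)|$ for all $r,\bar r\in\R$.
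\end{itemize}
With derivatives taken in $\mathcal D'(\Rd)$, put
$$A_0y=-\Delta\beta(y)+\dv(Db^*(y)),\qquad D(A_0)=\{y\in L^1;\ A_0y\in L^1\}.$$

\begin{definition}
A function $\rho\in C([0,\infty);L^1)$ is a \emph{mild solution} to \eqref{FP} if it is the locally uniform limit in $L^1$, as $h\to0$, of step functions equal to $\rho^j_h$ on $[jh,(j+1)h)$, where $\rho_h^0=\rho_0$ and $\rho_h^{j+1}+hA_0\rho_h^{j+1}=\rho_h^j$.

A function $\rho$ is a \emph{distributional solution} on $Q=(0,T)\times\Rd$ if $\rho,\beta(\rho),b^*(\rho)\in L^1_\loc([0,T)\times\Rd)$ and
$$\int_Q\big(\rho\zeta_t+\beta(\rho)\Delta\zeta+b^*(\rho)D\cdot\nabla\zeta\big)+\int_\Rd\rho_0\,\zeta(0)=0,\qquad\forall\zeta\in C_0^\infty([0,T)\times\Rd).$$
\end{definition}

Existence does not require (iv). We shall use the following result from \cite[Theorem 2.2, Lemma 3.1]{BR21} and \cite[Sections 1 and 2]{BR23}.
\begin{itemize}
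\item[(E)] \emph{Under {\rm(i)--(iii)}, $A_0$ has a densely defined restriction $A$ which is $m$-accretive in $L^1$. If $S(t)$ is the contraction semigroup generated by $-A$, then $S(t)\rho_0$ is a mild and a distributional solution. It is a probability density if $\rho_0$ is one, and it is bounded on $Q$ for every $T$ if $\rho_0\in L^1\cap L^\infty$.}
\end{itemize}
The operator $A$ is obtained by approximation and might depend on it. By \cite[Theorem 2.1]{BR23}, $A=A_0$ if (iv) holds, so that the mild solution is unique. Under a local version of (iv), bounded distributional solutions whose difference lies in $L^\infty(0,T;H^{-1})$ are unique as well \cite[Section 3]{BR23}. Their uniqueness under (i)--(iii) alone is stated there as an open problem.

Hypothesis (iv) says that $g=b^*\circ\beta^{-1}$ is Lipschitz. It fails whenever $\beta'(0)=0<b(0)$, in particular for the porous medium equation with a linear drift. It also fails for $b\equiv1$ and sublinear $\beta$.

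Our aim is to find out how much of (iv) is needed. We first prove two positive results.
\begin{itemize}
\item Under (i)--(iii) alone, \emph{bounded distributional solutions with nonnegative initial data are unique}, with no condition at spatial infinity. For data of arbitrary sign it suffices that $g$ be locally $\frac12$-H\"older (Theorem \ref{T3}).
\item \emph{In \cite[Theorem 2.1]{BR23}, Hypothesis {\rm(iv)} can be replaced by the condition that $g$ be locally $\frac12$-H\"older with growth of order $p<\frac d{d-1}$.} For nonnegative data, no condition on $g$ at the degenerate value $0$ is needed (Theorem \ref{T2}).
\end{itemize}
We then give three counterexamples. All of them satisfy (i)--(iii) with $b\equiv1$ and $\dv D=0$.
\begin{itemize}
\item For $d\ge2$, no H\"older exponent below $\frac12$ suffices for bounded sign-changing solutions, mild or distributional (Theorem \ref{T4}).
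\item For $d\ge2$, $A_0$ may fail to be accretive at the endpoint $p=\frac d{d-1}$ (Theorem \ref{T5}).
\item For $d\ge3$, unbounded probability solutions need not be unique (Theorem \ref{T6}).
\end{itemize}
Thus the open problem has an affirmative answer for bounded nonnegative solutions, and neither of these two restrictions can be dropped.

Uniqueness of distributional solutions for $D=0$ goes back to Brezis and Crandall \cite{BC}. The recent extension of \cite{BR23} to nondiagonal diffusions in \cite{BLR} keeps the local version of (iv). For porous medium equations with a linear drift, the uniqueness theorems of \cite{KZ,HKK,Ig} require some differentiability of the drift, or extra regularity of the solutions. For finite-energy solutions, the role of the exponent $\frac12$ as a sufficient condition is classical \cite{AL,CC,Ot}, and for constant $D$ continuity of $g$ is enough \cite{Ca}. L\"u \cite{Lu} proves nonuniqueness with unbounded supercritical drifts, whereas our drifts are bounded and autonomous.

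Several of our tools are borrowed. The chain rule in time is that of Alt and Luckhaus \cite{AL}, and the doubling of the time variable is due to Otto \cite{Ot}. Exponential time averages were used in \cite{BLS} to regularize very weak solutions of the porous medium equation. Cutting off large values is standard in $L^1$-theory \cite{B6}, and cutting off small values is an idea used by Fehrman and Gess \cite{FG}. The mechanism in Section \ref{S4} is Taylor dispersion \cite{Ta}. The singular solution in Theorem \ref{T5} resembles the pathological solutions of linear equations in \cite{JMV}. The iteration for Theorem \ref{T6} is a simple variant of those in \cite{MS,BCD}.

Some questions are not settled here. Unlike \cite[Section 3]{BR23}, we do not allow $\beta$ to be constant on an interval. For nonnegative data we do not determine the optimal growth exponent of $g$; for $d\ge3$ it lies between $\frac d{d-1}$ and $\frac{d-1}{d-2}$. For \eqref{SDE} we prove uniqueness of the time marginals only.

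\medskip\noindent{\bf Notation.}
We write $L^p=L^p(\Rd)$, with norm $|\cdot|_p$, and $\mathcal P$ for the set of probability densities. Constants $C,c>0$ may change from line to line. We use the truncation $T_k(r)=\max\{-k,\min\{r,k\}\}$ and the cut-offs
$$H_\ve(r)=\min\{1,r^+/\ve\},\qquad\theta_\delta(r)=H_\delta(r-\delta),\qquad\vartheta_k(r)=1-H_k(|r|-k).$$
Given $y$, we put $v=\beta(y)$ and $X=\nabla v-Dg(v)$, so that $A_0y=-\dv X$. Note that $g(0)=0$, so $X=0$ a.e.\ on $[v=0]$. The bracket
$$[y,h]=\inf_{\lambda>0}\frac{|y+\lambda h|_1-|y|_1}\lambda=\int_{[y\ne0]}h\,{\rm sign}\,y+\int_{[y=0]}|h|$$
is upper semicontinuous on $L^1\times L^1$. For accretive operators we refer to \cite{Ba}.

\section{Uniqueness of the mild solution}\label{S2}

We replace (iv) by the following hypothesis, in which $\frac d{d-1}=\infty$ if $d=1$.
\begin{itemize}
\item[(v)] $b^*=g\circ\beta$, where $g\in C(\R)\cap C^{1/2}_\loc(0,\infty)$ and $|g(r)|\le C(1+|r|)^p$ for some $1\le p<\frac d{d-1}$.
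\end{itemize}
If $\beta(\R)=\R$, then (i) and (iii) give $g\in C^1(\R\setminus\{0\})$, and (v) is only a growth condition.

\begin{theorem}\label{T2}
Let $d\ge1$ and assume {\rm(i)--(iii)} and {\rm(v)}.
\begin{itemize}
\item[\rm(a)] If $g\in C^{1/2}_\loc(\R)$, then $A_0$ is $m$-accretive in $L^1$, and \eqref{FP} has exactly one mild solution for each $\rho_0\in L^1$.
\item[\rm(b)] Without this assumption, \eqref{FP} has exactly one mild solution for each nonnegative $\rho_0\in L^1$.
\end{itemize}
In both cases the solution is $S(t)\rho_0$, and so it has the properties listed in {\rm(E)}.
\end{theorem}

Under (iv), $g$ extends to a Lipschitz function on $\R$. Hence part (a) contains \cite[Theorem 2.1]{BR23}. The theorem rests on the following proposition.

\begin{proposition}\label{P2}
Assume {\rm(i)--(iii)} and {\rm(v)}. Let $\lambda>0$ and $y_i+\lambda A_0y_i=f_i\in L^1$, $i=1,2$. If $g\in C^{1/2}_\loc(\R)$, or if $f_1,f_2\ge0$, then $|(y_1-y_2)^+|_1\le|(f_1-f_2)^+|_1$. In the second case, $y_i\ge0$.
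\end{proposition}

We begin with the regularity of the elements of $D(A_0)$.

\begin{lemma}\label{Lren}
Let $y\in D(A_0)$, $h=A_0y$ and $F=Dg(v)$. Then $v\in W^{1,1}_\loc$, $T_kv\in H^1_\loc$ for all $k$, and for every compact set $K$,
\begin{equation}\label{tail}
\lim_{k\to\infty}\frac1k\int_{K\cap[k<|v|<2k]}(|\nabla v|^2+|F|^2)=0.
\end{equation}
Moreover, for all compactly supported $\theta\in{\rm Lip}(\R)$ and $\xi\in H^1\cap L^\infty$,
\begin{equation}\label{ren}
\int X\cdot\nabla(\theta(v)\xi)=\int h\,\theta(v)\xi.
\end{equation}
\end{lemma}

\begin{proof}
We have $-\Delta v=h-\dv F$ with $v,h,F\in L^1$. If $d=1$, then $v\in W^{1,1}_\loc$. So $v$, $F$ and $v'$ are locally bounded, and the claims follow.

Let $d\ge2$ and $d'=\frac d{d-1}$. Convolution with the fundamental solution gives $v\in L^r_\loc$ for $r<d'$. By (v), $F\in L^q_\loc$ for some $q\in(1,d')$. Whenever this holds, elliptic regularity gives $v\in W^{1,q}_\loc$, and hence $F\in L^{\tilde q}_\loc$ with $1/\tilde q=p(1/q-1/d)$. Since $1/q-1/\tilde q\ge p/d-(p-1)>0$, finitely many steps give $v\in W^{1,q}_\loc$ for all $q<d'$. Write $F=Bv+F_0$, where $B=(F/v)1_{[|v|>1]}$ and $F_0$ is bounded. As $|B|\le C|v|^{p-1}$ and $(p-1)d<d'$, we have $B\in L^t_\loc$ for some $t>d$. Fix $q\in(1,d')$ with $2/t+1/q-1/d\le1$.

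Let $O$ be a ball and $\chi\in C_0^\infty(O)$. The function $w=\chi v\in W^{1,q}_0(O)$ solves
\begin{equation}\label{lin}
-\Delta w+\dv(Bw+\chi F_0)=\tilde h,\qquad\tilde h=\chi h-2\nabla\chi\cdot\nabla v-v\Delta\chi+F\cdot\nabla\chi\in L^1(O).
\end{equation}
If $O$ is small, the H\"older and Sobolev inequalities show that $w\mapsto(-\Delta_O)^{-1}\dv(Bw)$ is a strict contraction in both $W^{1,q}_0(O)$ and $H^1_0(O)$. Here $\Delta_O$ is the Dirichlet Laplacian. Take bounded $h_n\to\tilde h$ in $L^1(O)$, and let $w_n\in H^1_0(O)$ solve \eqref{lin} with right-hand side $h_n$. Then $w_n\to w$ in $W^{1,q}_0(O)$, and so $|B|^2w_n$ converges in $L^1(O)$.

Put $F_n=Bw_n+\chi F_0$. The functions $|F_n|^2/(1+|w_n|)\le C(1+|B|^2|w_n|)$ are equi-integrable. Testing with $T_kw_n$ shows that $T_kw_n$ is bounded in $H^1_0(O)$ for fixed $k$. Testing with $(T_{2k}w_n-T_kw_n)/k$ gives, for $k\ge1$,
$$\frac1k\int_{[k<|w_n|<2k]}(|\nabla w_n|^2+|F_n|^2)\le C\sup_n\int_{[|w_n|>k]}(|h_n|+1+|B|^2|w_n|)=:\omega_k,$$
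and $\omega_k\to0$ as $k\to\infty$. Testing with $\vartheta_k(w_n)\xi$ then gives
$$\Big|\int\vartheta_k(w_n)\big((\nabla w_n-F_n)\cdot\nabla\xi-h_n\xi\big)\Big|\le2\omega_k|\xi|_\infty .$$
The fields $\vartheta_k(w_n)(\nabla w_n-F_n)$ are bounded in $L^2$ and converge in measure. So we may let $n\to\infty$ in both estimates. On a ball where $\chi=1$, we obtain $T_kv\in H^1$, \eqref{tail}, and
$$\Big|\int\vartheta_k(v)(X\cdot\nabla\xi-h\xi)\Big|\le2\omega_k|\xi|_\infty$$
for $\xi$ supported in that ball. Replace $\xi$ by $\theta(v)\xi$ and let $k\to\infty$. A partition of unity gives \eqref{ren}.
\end{proof}

The next lemma will also be used in Section \ref{S3}. We set $P_\delta(r)=\int_0^r\theta_\delta'g$, so that
\begin{equation}\label{split}
\theta_\delta'(v)X\cdot\nabla v=\theta_\delta'(v)|\nabla v|^2-D\cdot\nabla P_\delta(v).
\end{equation}

\begin{lemma}\label{Lflux}
Let $D\in L^\infty$, $g\in C(\R)$, $g(0)=0$, and $0\le\phi\in C_0^\infty(\Rd)$. Let $T_kv_i\in H^1_\loc$ for all $k$, and put $X_i=\nabla v_i-Dg(v_i)$, $i=1,2$.

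{\rm(a)} Let $\theta\ge0$ be piecewise linear and continuous with compact support, and let $g$ be $\frac12$-H\"older near $\supp\theta$. With $\sigma_\ve=H_\ve(v_1-v_2)$, $\theta_i=\theta(v_i)$ and $\theta_i'=\theta'(v_i)$, we have
\begin{multline*}
\liminf_{\ve\to0}\int\big(X_1\cdot\nabla(\theta_1\sigma_\ve\phi)-X_2\cdot\nabla(\theta_2\sigma_\ve\phi)\big)\\
\ge\int_{[v_1>v_2]}\big((\theta_1X_1-\theta_2X_2)\cdot\nabla\phi+\phi\,(\theta_1'X_1\cdot\nabla v_1-\theta_2'X_2\cdot\nabla v_2)\big).
\end{multline*}

{\rm(b)} If $\dv D$ is a Radon measure, then, as $\delta\to0$,
$$\int\phi D\cdot\nabla P_\delta(v_i)\to0,\qquad\int_{[v_1>v_2]}\phi D\cdot\nabla(P_\delta(v_1)-P_\delta(v_2))\to0.$$

Both statements remain true after integration over time variables on which $v_i$ and $\phi$ depend, provided $T_kv_i$ is square integrable in time with values in $H^1_\loc$.
\end{lemma}

\begin{proof}
(a) Put $w=v_1-v_2$. By dominated convergence, only the term $\phi(\theta_1X_1-\theta_2X_2)\cdot\nabla\sigma_\ve$ needs attention. It vanishes unless $0<w<\ve$ and both $v_1$ and $v_2$ are within distance $\ve$ of $\supp\theta$. On that set,
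$$\theta_1X_1-\theta_2X_2=\theta_1\nabla w-\theta_1(g(v_1)-g(v_2))D+(\theta_1-\theta_2)X_2,$$
with $|g(v_1)-g(v_2)|^2\le C\ve$ and $|\theta_1-\theta_2|\le C\ve$. By Young's inequality, for some fixed $k$,
$$(\theta_1X_1-\theta_2X_2)\cdot\nabla\sigma_\ve\ge-C\,1_{[0<w<\ve]}\,(1+|\nabla T_kv_1|^2+|\nabla T_kv_2|^2).$$
The right-hand side tends to zero in $L^1_\loc$.

(b) Since $\dv(\phi D)$ is a finite measure, mollification gives $|\int\phi D\cdot\nabla\xi|\le C|\xi|_\infty$ for $\xi\in H^1_\loc\cap L^\infty$. Apply this to $\xi=P_\delta(v_i)$ and to $\xi=P_\delta(\max\{v_1,v_2\})-P_\delta(v_2)$, and note that $|P_\delta|\le\sup_{[0,2\delta]}|g|\to0$.

The proofs are unchanged in the presence of time variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
First let $y+\lambda A_0y=f\ge0$ and $h=(f-y)/\lambda$. In \eqref{ren} take $\theta=(1-\theta_\delta)\vartheta_k$ and $\xi=\phi$, where $0\le\phi\in C_0^\infty$. Let $k\to\infty$ using \eqref{tail}, and then $\delta\to0$ using \eqref{split} and Lemma \ref{Lflux}(b). This gives
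$$\lim_{\delta\to0}\int\phi\,\theta_\delta'(v)|\nabla v|^2+\int_{[v\le0]}h\phi=\int v^-\Delta\phi-\int_{[v<0]}g(v)D\cdot\nabla\phi.$$
Since $h\ge0$ on $[v\le0]$, both terms on the left are nonnegative and increase with $\phi$. Take $\phi=\phi_0(\cdot/R)$, with $\phi_0=1$ near $0$. The right-hand side tends to zero as $R\to\infty$, because $v,g(v)\in L^1$. Therefore
\begin{equation}\label{zero}
y\ge0,\qquad h=0\ \text{ a.e.\ on }[v=0],\qquad\theta_\delta'(v)|\nabla v|^2\to0\ \text{ in }L^1_\loc.
\end{equation}

Now let $h_i=A_0y_i$. Choose $\theta=\vartheta_k$ if $g\in C^{1/2}_\loc(\R)$, and $\theta=\theta_\delta\vartheta_k$ otherwise. Apply \eqref{ren} to $v_i$ with $\xi=\phi H_\ve(T_{2k+1}v_1-T_{2k+1}v_2)$. For $\ve<1$ this equals $\phi\sigma_\ve$ wherever $\theta(v_i)\ne0$. Subtract the two identities and let $\ve\to0$ by Lemma \ref{Lflux}(a). Then let $k\to\infty$ by \eqref{tail}. In the second case, finally let $\delta\to0$ by \eqref{split}, \eqref{zero} and Lemma \ref{Lflux}(b). We obtain
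$$\int_{[v_1>v_2]}(h_1-h_2)\phi\ge-\int(v_1-v_2)^+\Delta\phi-\int_{[v_1>v_2]}(g(v_1)-g(v_2))D\cdot\nabla\phi.$$
Letting $\phi\to1$ as before gives $\int_{[y_1>y_2]}(h_1-h_2)\ge0$, which implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (a), $I+\lambda A_0$ is injective by Proposition \ref{P2}. It extends the surjective operator $I+\lambda A$ from (E), so $A_0=A$. In case (b), Proposition \ref{P2} shows by induction that every step $\rho_h^j$ is nonnegative and uniquely determined. In both cases $\rho_h^j=(I+hA)^{-j}\rho_0$, and so the only mild solution is $S(t)\rho_0$.
\end{proof}

\section{Uniqueness of bounded distributional solutions}\label{S3}

In this section we only assume:
\begin{itemize}
\item[(j)] $\beta$ and $b^*$ are locally Lipschitz and vanish at $0$, $\beta$ is strictly increasing, and $D\in L^\infty(\Rd;\Rd)$.
\end{itemize}
We put $g=b^*\circ\beta^{-1}$ on $\beta(\R)$. Bounded distributional solutions are identified with their weak$^*$ continuous versions $[0,T]\to L^\infty$.

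\begin{theorem}\label{T3}
Let $d\ge1$ and assume {\rm(j)}. Let $\rho_1,\rho_2\in L^\infty(Q)$ be distributional solutions with initial data $\rho_{0,1},\rho_{0,2}\in L^\infty$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $g$ is locally $\frac12$-H\"older on $\beta(\R)$;
\item[\rm(b)] $g$ is locally $\frac12$-H\"older on $\beta((0,\infty))$, $\dv D$ is a Radon measure, and $\rho_{0,1},\rho_{0,2}\ge0$.
\end{itemize}
Then
\begin{equation}\label{contr}
\int(\rho_1(t)-\rho_2(t))^+\le\int(\rho_{0,1}-\rho_{0,2})^+,\qquad t\in[0,T].
\end{equation}
In particular, $\rho_1=\rho_2$ if $\rho_{0,1}=\rho_{0,2}$. In case {\rm(b)}, the solutions are nonnegative.
\end{theorem}

Under (i)--(iii), the assumptions on $g$ and $D$ in (b) hold automatically. Together with (E), this gives the following.

\begin{corollary}\label{C3}
Assume {\rm(i)--(iii)} only. For $0\le\rho_0\in L^1\cap L^\infty$, the function $S(t)\rho_0$ is the only bounded distributional solution to \eqref{FP}. By density, all semigroups with the properties in {\rm(E)} coincide on nonnegative $L^1$ data.
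\end{corollary}

For the proof we need to know that bounded distributional solutions have locally finite energy.

\begin{lemma}\label{Lchain}
Assume {\rm(j)}, and let $\rho\in L^\infty(Q)$ be a distributional solution. Then $v=\beta(\rho)\in L^2(0,T;H^1_\loc)$, and $\rho(t)\to\rho_0$ in $L^1_\loc$ as $t\to0$. Let $\Theta(x,r)=\Theta_0(r,w(x))$, with $\Theta_0$ Lipschitz and $w\in H^1_\loc\cap L^\infty$, and put $\Phi(x,r)=\int_0^r\Theta(x,\beta(r'))\,dr'$. Then
\begin{equation}\label{chain}
\int_Q\zeta_t\,\Phi(x,\rho)=\int_QX\cdot\nabla(\Theta(x,v)\zeta),\qquad\forall\zeta\in C_0^\infty(Q).
\end{equation}
\end{lemma}

\begin{proof}
Put $F=Db^*(\rho)$, $f^h(t)=\frac1h\int_0^te^{(s-t)/h}f(s)\,ds$ and $U=e^{-t/h}\rho_0+\rho^h$. Then $U(0)=\rho_0$ and
$$U_t=\frac{\rho-U}h=\Delta v^h-\dv F^h.$$
Since $U_t$ has the sign of $\rho-U$, for $\Theta$ nondecreasing in $r$ we have
\begin{equation}\label{conv}
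U_t\,\Theta(x,v)\ge\partial_t\Phi(x,U).
\end{equation}

Let the subscript $\ve$ denote mollification in $x$, and put $Z=\nabla v^h_\ve-F^h_\ve$. Then $\partial_tU_\ve=\dv Z$, $Z(0)=0$, and $hZ_t+Z=\nabla v_\ve-F_\ve$. For $\phi\in C_0^\infty(\Rd)$ it follows that
$$\int_Q\phi^2v_\ve\,\partial_tU_\ve=-\int_Q\phi^2(hZ_t+Z+F_\ve)\cdot Z-2\int_Q\phi\,v_\ve\nabla\phi\cdot Z\le C-\frac12\int_Q\phi^2|Z|^2.$$
As $\ve\to0$, the left-hand side tends to $\int_Q\phi^2vU_t$. This is at least $-C$, by \eqref{conv} with $\Theta=r$. The constants do not depend on $h$, and so $v\in L^2(0,T;H^1_\loc)$.

We now have $U_t=\dv X^h$, where $X^h\to X$ in $L^2(0,T;L^2_\loc)$. Let $\Theta$ be nondecreasing in $r$, and let $0\le\zeta\in C_0^\infty([0,T)\times\Rd)$. Test with $\Theta(x,v)\zeta$, use \eqref{conv}, and let $h\to0$ to get
\begin{equation}\label{oneside}
\int_QX\cdot\nabla(\Theta(x,v)\zeta)\le\int_Q\zeta_t\,\Phi(x,\rho)+\int_\Rd\zeta(0)\Phi(x,\rho_0).
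\end{equation}
If $\zeta\in C_0^\infty(Q)$, the same argument applied to $\rho(T-t)$, whose flux is $-X(T-t)$, gives the opposite inequality. Every admissible $\Theta$ is a difference of two nondecreasing ones, so \eqref{chain} follows by linearity.

Finally, take $\Theta=r$ in \eqref{oneside}, so that $\Phi'=\beta$. Together with $\rho(t)\rightharpoonup^*\rho_0$, this gives
$$\limsup_{t\to0}\int\phi^2\big(\Phi(\rho(t))-\Phi(\rho_0)-\beta(\rho_0)(\rho(t)-\rho_0)\big)\le0.$$
Since $\Phi$ is strictly convex, $\rho(t)\to\rho_0$ locally in measure, and hence in $L^1_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $|\rho_i|\le M$. We redefine $g$ to be continuous on $\R$ and constant on each side of $[\beta(-M),\beta(M)]$.

\emph{Step 1.} We first show that it suffices to prove, for all $0\le\zeta\in C_0^\infty(Q)$,
\begin{equation}\label{kato}
\int(\rho_1-\rho_2)^+\zeta_t+(v_1-v_2)^+\Delta\zeta+1_{[\rho_1>\rho_2]}(b^*(\rho_1)-b^*(\rho_2))D\cdot\nabla\zeta\ge0.
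\end{equation}
The weight $\phi_R=\exp(-(1+|x|^2/R^2)^{1/2})$ satisfies $|\nabla\phi_R|+|\Delta\phi_R|\le C\phi_R/R$ for $R\ge1$. Since $\beta$ and $b^*$ are Lipschitz on $[-M,M]$, inequality \eqref{kato}, the strong initial trace and Gronwall's lemma give
$$\int(\rho_1(t)-\rho_2(t))^+\phi_R\le e^{Ct/R}\int(\rho_{0,1}-\rho_{0,2})^+\phi_R.$$
This holds for a.e.\ $t$, and then for all $t$ by weak$^*$ lower semicontinuity. Letting $R\to\infty$ gives \eqref{contr}.

\emph{Step 2.} In case (b), let $\rho$ be either solution. Take $\Theta=1-\theta_\delta$ in \eqref{chain}. By \eqref{split} and Lemma \ref{Lflux}(b),
$$\lim_{\delta\to0}\int_Q\zeta\,\theta_\delta'(v)|\nabla v|^2=\int_Q\rho^-\zeta_t+v^-\Delta\zeta-1_{[\rho<0]}b^*(\rho)D\cdot\nabla\zeta.$$
The left-hand side is nonnegative, so \eqref{kato} holds for the pair $(0,\rho)$. By Step 1, $\rho\ge0$. Then the right-hand side vanishes, and so
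\begin{equation}\label{zero2}
\theta_\delta'(v_i)|\nabla v_i|^2\to0\quad\text{in }L^1_\loc(Q),\qquad i=1,2.
\end{equation}

\emph{Step 3.} Regard $\rho_1=\rho_1(t,x)$ and $\rho_2=\rho_2(s,x)$ as functions of $(t,s,x)$, and let $0\le\zeta\in C_0^\infty((0,T)^2\times\Rd)$. Fix $k>\max|\beta(\pm M)|$. Put $\theta=\vartheta_k$ in case (a), and $\theta=\theta_\delta\vartheta_k$ in case (b). Apply \eqref{chain} to $\rho_1$ with $\Theta=\theta(r)H_\ve(r-v_2(s,x))$, and to $\rho_2$ with $\Theta=\theta(r)H_\ve(v_1(t,x)-r)$. Integrate over the remaining time variable and subtract. A function of $x$ alone may be added to $\Phi$ in \eqref{chain}, so we get
$$\int\zeta_t\Phi_1+\zeta_s\Phi_2=\int X_1\cdot\nabla(\theta(v_1)\sigma_\ve\zeta)-X_2\cdot\nabla(\theta(v_2)\sigma_\ve\zeta),$$
where
$$\Phi_1=\int_{\rho_2}^{\rho_1}\theta(\beta(r))H_\ve(\beta(r)-v_2)\,dr,\qquad\Phi_2=\int_{\rho_2}^{\rho_1}\theta(\beta(r))H_\ve(v_1-\beta(r))\,dr.$$
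Since $\beta$ is strictly increasing, both $\Phi_1$ and $\Phi_2$ tend to $(\int_{\rho_2}^{\rho_1}\theta(\beta(r))dr)^+$ as $\ve\to0$. We pass to this limit by Lemma \ref{Lflux}(a). In case (b) we then let $\delta\to0$, using \eqref{split}, \eqref{zero2} and Lemma \ref{Lflux}(b). The result is \eqref{kato} in the variables $(t,s,x)$, with $\zeta_t+\zeta_s$ in place of $\zeta_t$.

Now take $\zeta(t,x)\omega_n(t-s)$ as test function, where $\omega_n$ is a sequence of mollifiers. The coefficients in \eqref{kato} are Lipschitz functions of $(\rho_1,\rho_2)$, so letting $n\to\infty$ gives \eqref{kato}.
\end{proof}

\section{Nonuniqueness of sign-changing solutions}\label{S4}

In this section $d\ge2$, $m>2$ and $b\equiv1$. The function $\beta\in C^2(\R)$ is odd, $\beta(r)=r^m$ on $[0,1]$, and $0<c\le\beta'\le C$ on $[1,\infty)$. Thus (i), (iii) and (v) hold, and $g=\beta^{-1}$ is locally H\"older with exponent $\nu=1/m<1/2$.

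\begin{theorem}\label{T4}
There are a continuous, compactly supported field $D$ with $\dv D=0$ and a continuous, compactly supported $\rho_0$ for which \eqref{FP} has two different mild solutions. Both are bounded by $1$ and are distributional solutions of
$$\rho_t-\Delta(|\rho|^{m-1}\rho)+\dv(D\rho)=0.$$
\end{theorem}

By Theorem \ref{T3}, this cannot happen if $1\le m\le2$, or if $\rho_0\ge0$.

The idea is as follows. A rapidly oscillating shear flow produces an effective diffusivity proportional to $1/\beta'(\rho)$. For $m>2$, the flux carried by this diffusivity decreases when $\rho$ is multiplied by a constant greater than one. Along a snowflake curve, such a flux can be carried all the way down to the level $\rho=0$ by a bounded drift. This leads to the following failure of accretivity.

\begin{proposition}\label{P4}
There are $D$ as in Theorem \ref{T4}, disjoint open sets $\Omega^\pm$ whose union has full measure, and continuous compactly supported functions $u_1,u_2\in D(A_0)$, with $|u_i|\le1$ and $\beta(u_i)\in H^1$, such that the following holds. If $h_i=A_0u_i$ and $\sigma=\pm1$ on $\Omega^\pm$, then
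$$\sigma(u_2-u_1)\ge0,\qquad h_2=0\ \text{ a.e.\ on }[u_1=u_2],\qquad\int\sigma h_2<\int\sigma h_1.$$
\end{proposition}

We first introduce coordinates adapted to a snowflake curve.

\begin{lemma}\label{Lsnow}
For each $\alpha\in(\frac12,1)$ there is a homeomorphism $\Lambda=\Lambda(\xi,s)$ of $\R^2$ which is a smooth diffeomorphism on $[s\ne0]$, maps $[s=0]$ onto a null set, and satisfies
$$|\nabla^k\Lambda|\le C_k|s|^{\alpha-k}\quad(k\ge1),\qquad\det\nabla\Lambda\ge c|s|^{2\alpha-2}.$$
\end{lemma}

\begin{proof}
The natural parametrization $\gamma$ of the von Koch curve with four pieces of ratio $4^{-\alpha}$ satisfies $|\gamma(\xi)-\gamma(\xi')|\asymp|\xi-\xi'|^\alpha$. Blowing up at an interior point and applying the Arzel\`a--Ascoli theorem, we get a map $\gamma:\R\to\R^2$ with the same property. Its image has dimension $1/\alpha<2$. We use two classical theorems.
\begin{itemize}
\item Every quasisymmetric embedding $\R\to\R^2$ extends to a quasiconformal homeomorphism of $\R^2$ \cite{Tu}.
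\item Every orientation-preserving homeomorphism $f$ of the circle extends to a homeomorphism $\mathcal E(f)$ of the closed disc which is a smooth diffeomorphism of the open disc. The map $\mathcal E$ commutes with pre- and postcomposition by M\"obius automorphisms, and it is continuous from the uniform topology to the $C^\infty_\loc$ topology \cite{DE}.
\end{itemize}
Let $G$ be an orientation-preserving $K$-quasiconformal extension of $\gamma$. On the upper half-plane write $G=\varphi\circ f$. Here $\varphi$ is conformal, and $f$ is a $K$-quasiconformal self-map of the half-plane fixing $0,1,\infty$. Put $\Lambda=\varphi\circ\mathcal E(f|_\R)$ there, and proceed likewise in the lower half-plane. On each closed half-plane, $G^{-1}\circ\Lambda$ is a homeomorphism fixing the boundary pointwise. So $\Lambda$ is a homeomorphism of $\R^2$.

For $s_0>0$, the rescaled maps $z\mapsto s_0^{-\alpha}(G(\xi_0+s_0z)-\gamma(\xi_0))$ are $K$-quasiconformal, vanish at $0$, and have modulus comparable to $1$ at $1$. Hence every sequence of them has a subsequence converging to a quasiconformal homeomorphism, and the corresponding factors $f$ and $\varphi$ converge too. By naturality, the construction of $\Lambda$ commutes with this rescaling. By continuity of $\mathcal E$, the rescaled maps $\Lambda$ converge along the subsequence in $C^\infty_\loc$ of each open half-plane to a diffeomorphism. So their derivatives at $(0,\pm1)$ are bounded, and their Jacobians there are bounded below. These are the asserted estimates.
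\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Since $\nu<\frac12$, we can choose $\ve>0$ and $\alpha\in(\frac12,1)$ such that
\begin{equation}\label{par}
\mu\nu+\ve<1-\alpha,\qquad\text{where }\mu=1+2\ve.
\end{equation}
Put $\gamma=\mu-\mu\nu-\ve$, so that $2\gamma=\mu+1-2\mu\nu$. We use coordinates $x=(\Lambda(\xi,s),z)$ with $z\in\R^{d-2}$, and set $\Omega^\pm=[\pm s>0]$ and $\Gamma=[s=0]$. The drift will be $D=(-\partial_{x_2}\Psi,\partial_{x_1}\Psi,0,\dots,0)$ for a stream function $\Psi$.

Let $j=\det\nabla\Lambda$ and $a=j(\nabla\Lambda^T\nabla\Lambda)^{-1}$. Off $\Gamma$,
$$Lv:=j\big(-\Delta v+\dv(Dg(v))\big)=-\dv_{\xi,s}(a\nabla_{\xi,s}v)-j\Delta_zv+\{\Psi,g(v)\},$$
where $\{\Psi,G\}=\Psi_\xi G_s-\Psi_sG_\xi$. Until Step 4 we work in the region $0<s<1$.

\emph{Step 1: three classes of functions.} We say that a smooth function $f$
\begin{itemize}
\item is \emph{slow of order $\kappa$} if $|\partial_\xi^i\partial_s^k\partial_z^lf|\le C_{ikl}\,s^{\kappa-i-k}$ for all $i,k,l$;
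\item belongs to $\mathcal O_\kappa$ if $|\partial_\xi^i\partial_s^k\partial_z^lf|\le C_{ikl}\,s^{\kappa-\mu i-k}$ for all $i,k,l$;
\item is \emph{oscillating of order $\kappa$} if $f=\sum_\omega f_\omega e^{{\rm i}\omega\xi}$, where the $f_\omega$ are uniformly slow of order $\kappa$, their supports have bounded overlap, and $|\omega|\asymp s^{-\mu}$ on $\supp f_\omega$.
\end{itemize}
Slow and oscillating functions of order $\kappa$ lie in $\mathcal O_\kappa$, and $\{\mathcal O_\kappa,\mathcal O_{\kappa'}\}\subset\mathcal O_{\kappa+\kappa'-\mu-1}$. By Lemma \ref{Lsnow}, $a$ is slow of order $0$ and uniformly elliptic.

If $f$ is oscillating of order $\kappa$, then $Kf=\sum_\omega(a_{11}\omega^2)^{-1}f_\omega e^{{\rm i}\omega\xi}$ is oscillating of order $\kappa+2\mu$, and
\begin{equation}\label{K}
-\dv_{\xi,s}(a\nabla_{\xi,s}Kf)=f+O(s^{\kappa+2\ve}).
\end{equation}
Indeed, $f$ arises when both derivatives fall on the exponentials. All other terms are smaller by a factor $s^{\mu-1}=s^{2\ve}$.

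\emph{Step 2: the construction.} Take $\chi_0\in C_0^\infty(\frac12,2)$ such that the functions $\chi_n(s)=\chi_0(2^ns)$ satisfy $\sum_{n\in\mathbb Z}\chi_n^2=1$. Take a nonzero $\eta=\eta(\xi,z)\in C_0^\infty$. With $\lambda_n=2^{n\mu}$ and $N$ large, put
$$\Psi=\sum_{n\ge N}p_n\sin(\lambda_n\xi),\qquad p_n=\sqrt{2a_{11}}\;s^\gamma\chi_n(s)\,\eta(\xi,z).$$
Then $\Psi$ is oscillating of order $\gamma$. Hence $|D|\le Cs^{1-\alpha+\gamma-\mu}$, which tends to $0$ with $s$ by \eqref{par}.

For $c\in\{1,2\}$ let $w_0=cs^\mu$, and put
$$f_1=\partial_s(w_0^\nu)\sum_{n\ge N}\lambda_np_n\cos(\lambda_n\xi),\qquad w_1=-Kf_1,\qquad G=\nu w_0^{\nu-1}w_1.$$
These functions are oscillating of orders $-1-\ve$, $\mu+\ve$ and $\mu\nu+\ve$, respectively. Moreover,
\begin{equation}\label{first}
\{\Psi,w_0^\nu\}=f_1+O(s^{-1+\ve}).
\end{equation}
Only consecutive $\chi_n$ overlap, and $\lambda_{n+1}>2\lambda_n$. So the only zero frequency in $\Psi_\xi G$ comes from the terms $\cos^2(\lambda_n\xi)$. It equals
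\begin{equation}\label{mean}
-\frac{\nu w_0^{\nu-1}\partial_s(w_0^\nu)}{2a_{11}}\sum_{n\ge N}p_n^2=-q_c\,\eta^2\sum_{n\ge N}\chi_n^2,\qquad q_c=\nu^2\mu\,c^{2\nu-1}.
\end{equation}
The rest of $\Psi_\xi G$ is oscillating of order $0$. The product $\Psi_sG$ contains only products of a sine and a cosine, so it is oscillating of order $\mu-1$. Consequently
\begin{equation}\label{second}
\{\Psi,G\}=\partial_s(\Psi_\xi G)-\partial_\xi(\Psi_sG)=-q_c\,\eta^2\,\partial_s\sum_{n\ge N}\chi_n^2+f_2,
\end{equation}
where $f_2$ is oscillating of order $-1$. The first term on the right is bounded, since $\sum_{n\ge N}\chi_n^2=1$ for small $s$. Put $w_2=-Kf_2$, which is oscillating of order $\mu+2\ve$.

The bounds for $w_1$ and $w_2$ do not depend on $N$, and both functions vanish for $s>2^{1-N}$. Fix $N\ge4$ so large that $|w_1+w_2|\le s^\mu/4$ for both values of $c$. Let $\zeta=\zeta(\xi,s,z)$ be a smooth compactly supported cut-off, $0\le\zeta\le1$, which vanishes for $|s|\ge\frac14$ and equals $1$ near $\{(\xi,z)\in\supp\eta,\ |s|\le\frac18\}$. Define
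$$v=\zeta w_0+w_1+w_2.$$
Then $0\le v\le1$, and near $\supp\Psi$ Taylor's formula gives
\begin{equation}\label{taylor}
g(v)=v^\nu\in w_0^\nu+G+\mathcal O_{\mu\nu+2\ve}.
\end{equation}
The bracket of $\Psi$ with the remainder is $O(s^{-1+\ve})$. Also $\dv(a\nabla(\zeta w_0))=O(s^{\mu-2})$, and $j\Delta_zv$ is bounded. By \eqref{K}, \eqref{first} and \eqref{second}, the terms $f_1$ and $f_2$ cancel in $Lv$, and so
$$Lv=O(s^{-1+\ve}).$$
Thus $h=Lv/j$ belongs to $L^1(\Omega^+,dx)$. Furthermore $\nabla_{\xi,s}v=O(s^\ve)$, so $\nabla_xv\in L^2(\Omega^+,dx)$.

\emph{Step 3: the flux into $\Gamma$.} The $s$-component of the flux in $Lv$ is $\Xi=\Psi_\xi g(v)-(a\nabla_{\xi,s}v)_2$. By \eqref{mean} and \eqref{taylor}, for small $s$,
$$\Xi=-q_c\eta^2+f_3+O(s^\ve),$$
where $f_3$ is oscillating of order $-\ve$. Let $\varphi\in C_0^\infty(\Rd)$. In our coordinates $|\partial_\xi\varphi|\le C/s$. One integration by parts in $\xi$ therefore gives $\int f_3\varphi\,d\xi\,dz=O(s^{-\ve+\mu-1})=O(s^\ve)$. Now multiply $h=-\dv X$ by $\varphi\,\theta_\delta(s)$, integrate, and let $\delta\to0$. We obtain
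\begin{equation}\label{sink}
\int_{\Omega^+}h\varphi\,dx=\int_{\Omega^+}X\cdot\nabla\varphi\,dx+q_c\int\eta^2(\xi,z)\,\varphi(\Lambda(\xi,0),z)\,d\xi\,dz.
\end{equation}

\emph{Step 4: gluing.} Repeat the construction in $\Omega^-$ with the coordinates $\Lambda(\xi,-s)$ and the same $\eta$. These coordinates reverse the orientation, which we compensate by changing the sign of $\Psi$. Define $v$ in $\Omega^-$ as the negative of the function so obtained. Since $g$ is odd, \eqref{sink} holds for $\Omega^-$ with $-q_c$ in place of $q_c$.

Put $\Psi=v=0$ on $\Gamma$. Both functions are continuous. The gradient of $\Psi$ in $(x_1,x_2)$ tends to $0$ at $\Gamma$, so $D$ is continuous and $\dv D=0$. The function $v$ vanishes on $\Gamma$ and has a square integrable gradient off $\Gamma$, so $v\in H^1$. When we add the two identities \eqref{sink}, the boundary terms cancel. Hence $u_c=g(v)$ belongs to $D(A_0)$, with $A_0u_c=h=:h_c$. Taking $\varphi=1$ on a large ball in \eqref{sink} gives
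$$\int\sigma h_c=2q_c\int\eta^2.$$
Since $\nu<\frac12$, we have $q_2<q_1$. By the choice of $N$, $\sigma(u_2-u_1)>0$ on $[\zeta>0]\setminus\Gamma$. On $[\zeta=0]$ we have $u_1=u_2=0$, and $h_2=0$ a.e.
\end{proof}

To pass to the Cauchy problem, we include each $u_i$ in the domain of a generator.

\begin{lemma}\label{Lres}
Let $D$ and $u\in\{u_1,u_2\}$ be as in Proposition \ref{P4}. Then $A_0$ has an $m$-accretive restriction $A$ with $u\in D(A)$. Moreover, the set $\mathcal C=\{f\in L^1;\ |f|\le1\}$ is contained in $\overline{D(A)}$ and is invariant under $(I+\lambda A)^{-1}$ for $0<\lambda\le1$.
\end{lemma}

\begin{proof}
Put $\beta_n(r)=\beta(r)+r/n$, $g_n=\beta_n^{-1}$, $u^n=g_n(\beta(u))$ and $R_n=D(u^n-u)$. Then $u^n\to u$ and $R_n\to0$ uniformly, with supports in a fixed ball. Define
$$A_ny=-\Delta\beta_n(y)+\dv(Dy-R_n)$$
for those $y\in L^1\cap H^1$ for which the right-hand side is in $L^1$. By construction, $A_nu^n=A_0u$.

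Let $f\in L^1\cap L^\infty$. In terms of $v=\beta_n(y)$, the equation $y+\lambda A_ny=f$ reads
\begin{equation}\label{appr}
g_n(v)-\lambda\Delta v+\lambda\dv(Dg_n(v))=f+\lambda\dv R_n.
\end{equation}
As a map $H^1\to H^{-1}$, the left-hand side is a continuous monotone operator plus a completely continuous one. It is coercive, because $\dv D=0$ and $g_n(r)r\ge cr^2$. So \eqref{appr} has a solution $v_n=\beta_n(y_n)\in H^1$.

Let $v,\bar v\in H^1$ solve \eqref{appr} with data $f,\bar f\in L^1$. Test the difference with $T_\delta(v-\bar v)/\delta$. Since $g_n$ is Lipschitz and $D\in L^2$, Young's inequality gives
$$\int(g_n(v)-g_n(\bar v))\,T_\delta(v-\bar v)/\delta\le|f-\bar f|_1+C_n\lambda\delta.$$
Let $\delta\to0$. It follows that $A_n$ is accretive. Comparison with $u^n$ shows that $y_n\in L^1$, with a bound uniform in $n$ and in $\lambda\le1$. Hence the closure $\bar A_n$ is $m$-accretive.

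Let $\lambda\le1$. Testing \eqref{appr} with $v_n$ gives
\begin{equation}\label{en}
\int(y_n-f)v_n+\frac\lambda2\int|\nabla v_n|^2\le\frac\lambda2|R_n|_2^2 .
\end{equation}
Testing with $\phi\,T_\delta(v_n)/\delta$, where $\phi$ is a smooth cut-off vanishing on a large ball, gives
\begin{equation}\label{tight}
\int_{[|x|>2R]}|y_n|\le\int_{[|x|>R]}|f|+CR^{-2}\qquad\text{for large }R.
\end{equation}
By \eqref{en}, $v_n$ is bounded in $H^1$ for fixed $\lambda$. With \eqref{tight}, this shows that $y_n=g_n(v_n)$ is precompact in $L^1$. Along a diagonal subsequence, $(I+\bar A_n)^{-1}f$ therefore converges in $L^1$ for every $f\in L^1$.

Let $A$ be the set of all limits in $L^1\times L^1$ of sequences of elements of the graphs of $\bar A_n$. Then $A$ is accretive and $I+A$ is onto. So $A$ is $m$-accretive, and all its resolvents are the limits of those of $\bar A_n$. Passing to the limit in $\mathcal D'$ shows that $A\subset A_0$, and $u\in D(A)$ because $u^n\to u$.

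Let $f\in\mathcal C$ and $y=(I+\lambda A)^{-1}f$. Test \eqref{appr} with $(y_n-1)^+$ and with $(y_n+1)^-$. Since $\beta'\ge c$ outside $[-1,1]$, we get $|(|y_n|-1)^+|_2\le C|R_n|_2$. Hence $y\in\mathcal C$. As $\lambda\to0$, we have $y\to f$ in $\mathcal D'$, and so weakly$^*$ in $L^\infty$. By \eqref{en}, $\int(y-f)\beta(y)\le0$. Therefore
$$\int(y-f)(\beta(y)-\beta(f))\le-\int(y-f)\beta(f)\to0.$$
Thus $y\to f$ locally in measure, and in $L^1$ by \eqref{tight}. This proves $f\in\overline{D(A)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $A^{(i)}$ be the operator given by Lemma \ref{Lres} for $u_i$, and take $\rho_0=u_1\in\mathcal C$. By the Crandall--Liggett theorem, $\rho^{(i)}(t)=e^{-tA^{(i)}}\rho_0$ is a mild solution to \eqref{FP} with values in $\mathcal C$. Passing to the limit in the difference scheme shows that it is a distributional solution. Suppose that $\rho^{(1)}=\rho^{(2)}=\rho$.

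Put $Y_t=(u_1-\rho(t))/t$. Since $u_1\in D(A^{(1)})$, we have $|Y_t|_1\le|h_1|_1$. By the equation, $Y_t\to h_1$ in $\mathcal D'$ as $t\to0$. Given $\delta>0$, choose $\psi\in C_0^\infty(\Omega^+\cup\Omega^-)$ with $|\psi|\le1$ and $\int\psi h_1\ge|h_1|_1-\delta$. Then $\limsup_{t\to0}\int_{[\psi=0]}|Y_t|\le\delta$. Since $\sigma$ is smooth near $\supp\psi$ and $\delta$ is arbitrary, it follows that $\int\sigma Y_t\to\int\sigma h_1$. Hence
$$|u_2-\rho(t)|_1\ge\int\sigma(u_2-\rho(t))=|u_2-u_1|_1+t\int\sigma h_1+o(t).$$
On the other hand, $u_2\in D(A^{(2)})$. B\'enilan's integral inequality for mild solutions (see \cite[Chapter 4]{Ba}) and the upper semicontinuity of the bracket give
$$|u_2-\rho(t)|_1\le|u_2-u_1|_1+\int_0^t[u_2-\rho(s),h_2]\,ds\le|u_2-u_1|_1+t\,[u_2-u_1,h_2]+o(t).$$
By Proposition \ref{P4}, $[u_2-u_1,h_2]=\int\sigma h_2<\int\sigma h_1$. This is a contradiction.
\end{proof}

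\section{Nonuniqueness of unbounded solutions}\label{S5}

In this section $b\equiv1$. We first show that the strict inequality $p<\frac d{d-1}$ in Theorem \ref{T2}(a) is needed, even for smooth $g$.

\begin{theorem}\label{T5}
Let $d\ge2$. Let $\beta$ be smooth and odd, with $\beta'>0$ and $\beta(r)=r^{1-1/d}$ for $r\ge1$. There is a bounded, compactly supported $D$ with $\dv D=0$ such that $A_0$ is not accretive in $L^1$. For this $D$, $I+\lambda A_0$ is not injective for any $\lambda>0$.
\end{theorem}

\begin{proof}
Here $g(r)=r^p$ for $r\ge1$, with $p=\frac d{d-1}$. We perturb the dipole $v_0=x_1|x|^{-d}$. Put $\tau=\log(1/|x|)$, $\omega=x/|x|$, $\R^d_+=[x_1>0]$ and $\Sigma=S^{d-1}\cap\R^d_+$. Then
$$\Delta(|x|^{1-d}V(\tau,\omega))=|x|^{-d-1}\mathcal LV,\qquad\mathcal L=\partial_\tau^2+d\,\partial_\tau+\Delta_\Sigma+d-1.$$
The first Dirichlet eigenvalue of $-\Delta_\Sigma$ is $d-1$, with eigenfunction $\omega_1$.

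\emph{Step 1: the linear problem.} Fix a nonzero $0\le\eta\in C_0^\infty(\Sigma)$ and put $\Psi=x_2\eta(\omega)$. For $E=E(\tau)$, let $D_E=(\partial_2(E\Psi),-\partial_1(E\Psi),0,\dots,0)$. By homogeneity,
$$|x|^{d+1}D_E\cdot\nabla v_0^p=N_0(\omega)E+N_1(\omega)E',$$
with $N_0,N_1\in C_0^\infty(\Sigma)$. A direct computation gives $N_1=-p\eta\,\omega_2^2\omega_1^{p-1}$. For compactly supported $E$ we have $\int x_1D_E\cdot\nabla v_0^p=\int E\Psi\,\partial_2v_0^p$. Therefore
$$\int_\Sigma\omega_1N_1=-I,\qquad\int_\Sigma\omega_1N_0=-dI,\qquad\text{where }I=p\int_\Sigma\eta\,\omega_2^2\omega_1^p>0.$$

We use H\"older spaces of bounded functions. Let $\mathcal W$ consist of those $W\in C^{2,1/2}(\R\times\overline\Sigma)$ which vanish on the boundary and satisfy $\int_\Sigma W\omega_1=0$ for all $\tau$. We claim that
$$\mathcal M(W,E)=-\mathcal LW+N_0E+N_1E'$$
is an isomorphism from $\mathcal W\times C^{1,1/2}(\R)$ onto $C^{1/2}(\R\times\overline\Sigma)$. Indeed, projecting $\mathcal M(W,E)=f$ on $\omega_1$ gives $-I(E'+dE)=\int_\Sigma f\omega_1$, which has a unique bounded solution $E$. It remains to invert $-\mathcal L$ on functions orthogonal to $\omega_1$. There it is coercive, by the spectral gap of $\Delta_\Sigma$. It remains coercive with the weights $e^{-c|\tau-\tau_1|}$, for small $c$ and uniformly in $\tau_1$. This gives a unique solution with uniform local $L^2$ bounds, and local Schauder estimates prove the claim.

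\emph{Step 2: a singular solution.} We look for a solution of $-\Delta v+D_E\cdot\nabla v^p=0$ in $\R^d_+\cap[\tau\ge\tau_0]$ of the form
$$v=|x|^{1-d}\tau^{1-d}(\omega_1+W/\tau).$$
Since $(d-1)p=d$, after multiplication by $|x|^{d+1}\tau^d$ the equation becomes
$$\mathcal M(W,E)=-d(d-1)\omega_1+\mathcal R(W,E).$$
Every term of $\mathcal R$ carries a factor $1/\tau$, and the power $p$ is only evaluated on $\supp\eta$, where $\omega_1\ge c$. Multiply $\mathcal R$ by a cut-off which vanishes for $\tau\le\tau_0-1$ and equals $1$ for $\tau\ge\tau_0$. On any fixed ball of $\mathcal W\times C^{1,1/2}$, the resulting map into $C^{1/2}$ has norm and Lipschitz constant $O(1/\tau_0)$. For large $\tau_0$, the contraction principle gives a solution $(W,E)$, bounded independently of $\tau_0$.

Since $|W|\le C\omega_1$, for large $\tau_0$ we have $v>0$, and $v\ge1$ on $\supp D_E$. Extend $v$ and $\Psi$ as odd functions of $x_1$, and put $r_0=e^{-\tau_0}$. Then $|v|^p\le C|x|^{-d}\tau^{-d}$, so $g(v)$ is integrable near $0$. The distribution $\mathcal T=-\Delta v+\dv(D_Eg(v))$ vanishes on $[0<|x|<r_0]$ and is odd in $x_1$. Let $\varphi$ be a test function odd in $x_1$, so that $|\varphi|\le C|x|$. Cutting it off at radius $\delta$ gives
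$$|\langle\mathcal T,\varphi\rangle|\le C\int_{[|x|<\delta]}(\delta^{-1}|v|+|g(v)|)\to0\qquad\text{as }\delta\to0.$$
So $\mathcal T=0$ on $[|x|<r_0]$.

\emph{Step 3: localization.} Let $\zeta_0$ be a smooth radial cut-off, $0\le\zeta_0\le1$, equal to $1$ on $[|x|\le\frac12]$ and supported in $[|x|<1]$. Put $\zeta=\zeta_0(\cdot/r_0)$, $D=D_{\zeta E}$ and $u=g(\zeta v)$. Then $D$ is bounded and $\dv D=0$. Also $u\in L^1$, and $h=A_0u$ is bounded, odd in $x_1$, and supported in $[r_0/2\le|x|\le r_0]$.

We compute $\int_{\R^d_+}h$ by the divergence theorem on the half annulus. As $\tau_0\to\infty$, $(r_0\tau_0)^{d-1}v(r_0\,\cdot)\to v_0$ in $C^1$ on the half annulus $[\frac12\le|x|\le1]$. The drift contributes a flux $O(r_0^{-1}\tau_0^{-d})$. Hence
$$r_0\tau_0^{d-1}\int_{\R^d_+}h\ \longrightarrow\ \int_{\R^d_+}\Delta((1-\zeta_0)v_0)=-\int_{[x_1=0]}(1-\zeta_0)\,\partial_1v_0<0.$$
Since $h=0$ a.e.\ on $[u=0]$, for large $\tau_0$ we get $[u,A_0u]=2\int_{\R^d_+}h<0$. As $A_00=0$, the operator $A_0$ is not accretive. If $I+\lambda A_0$ were injective for some $\lambda$, then $A_0$ would coincide with the accretive operator $A$ of (E).
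\end{proof}

With faster growth of $g$, uniqueness fails for probability solutions as well. The next theorem covers, for instance, $\beta(r)=\log(1+r)$, $r\ge0$.

\begin{theorem}\label{T6}
Let $d\ge3$. Let $\beta$ satisfy {\rm(i)} and $\beta'(r)\le C(1+r)^{\kappa-1}$ for $r\ge0$, where $0<\kappa<\frac{d-2}{d-1}$. There are a bounded $D$ with $\dv D=0$ and a compactly supported $u\in\mathcal P$ such that $A_0u=0$ and $S(t)u\not\equiv u$. Thus $u$ and $S(t)u$ are two different mild and distributional solutions in $C([0,\infty);L^1)$, with values in $\mathcal P$ and the same initial datum.
\end{theorem}

\begin{proof}
For $j\in\{\pm1,\dots,\pm d\}$, choose disjoint Borel sets $M_j\subset\R$, each meeting every interval in positive measure. Let $e_1,\dots,e_d$ be the standard basis and $e_{-j}=-e_j$. Put
$$E_j=\{x;\ x_l\in M_j\text{ for all }l\ne|j|\},\qquad D=\sum_je_j1_{E_j}.$$
The sets $E_j$ are disjoint because $d\ge3$. So $|D|\le1$, and clearly $\dv D=0$. Let $O=(0,1)^d$; functions on $O$ are extended by zero.

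\smallskip\emph{Claim.} Let $0\le\rho\in C_0^\infty(O)$, $R\in L^1(O;\Rd)$ and $\ve>0$. There are $0\le\theta\in C_0^\infty(O)$ and $R'\in L^1(O;\Rd)$ with $|\theta|_1\le2d|R|_1$, $|R'|_1\le\ve$, and
$$\dv\big(R+D\theta-\nabla\beta(\rho+\theta)+\nabla\beta(\rho)\big)=\dv R'\quad\text{in }\mathcal D'(\Rd).$$

Up to a small error in $L^1$, $-R$ is a finite sum of fields $\phi(x_{|j|})\psi(x')e_j$, whose $L^1$ norms add up to at most $2d|R|_1$. Here $x'$ denotes the remaining $d-1$ coordinates, $\phi,\psi\ge0$ are test functions, and we may require that $\phi^\kappa$ be smooth. By a partition of unity, we may also assume that each $\psi$ is supported in an open cube of side $\delta$ contained in $(0,1)^{d-1}$. This does not change the sum $\sum|\phi'|_1|\psi|_1$.

For each term, choose a density point $z$ of $M_j^{d-1}$ in that cube. Fix a mollifier $\varphi$ on $\R^{d-1}$ with $\varphi^\kappa$ smooth, and put $\psi_r=|\psi|_1r^{1-d}\varphi((\cdot-z)/r)$. Let $\theta=\sum\theta_i$, where the $\theta_i$ are the functions $\phi\psi_r$. There are three errors.
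\begin{itemize}
\item The function $\psi_r-\psi$ has mean zero. So it equals $\dv_{x'}G$, with $G$ supported in the cube and $|G|_1\le C\delta|\psi|_1$. Hence $\dv(\phi(\psi_r-\psi)e_j)=\pm\dv_{x'}(\phi'G)$. The total $L^1$ norm of the fields $\phi'G$ is $O(\delta)$, uniformly in small $r$.
\item Since $z$ is a density point, $|(D-e_j)\phi\psi_r|_1\to0$ as $r\to0$.
\item By the assumption on $\beta'$,
$$|\nabla\beta(\rho+\theta)-\nabla\beta(\rho)|\le C1_{[\theta>0]}|\nabla\rho|+C\sum_i|\nabla\theta_i^\kappa|.$$
Its $L^1$ norm is $O(r^{d-2-\kappa(d-1)})$, which tends to $0$ with $r$.
\end{itemize}
Choosing first $\delta$ and then $r$ small proves the claim.

\smallskip
Start with any nonzero $0\le\rho_1\in C_0^\infty(O)$ and $R_1=D\rho_1-\nabla\beta(\rho_1)$. The claim produces an increasing sequence $\rho_n$ with $A_0\rho_n=\dv R_n$ in $\mathcal D'$, $|R_{n+1}|_1\le2^{-n}$, and $|\rho_{n+1}-\rho_n|_1\le2d|R_n|_1$. Its limit $u\in L^1$ is nonnegative, nonzero and compactly supported, and $A_0u=0$. Replacing $(u,D)$ by $(u(\cdot/L),L^{-1}D(\cdot/L))$ for a suitable $L$, we may assume $u\in\mathcal P$.

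Suppose that $S(t)u=u$ for all $t$, and put $u_k=\min\{u,k\}$. Constants solve \eqref{FP}, so Theorem \ref{T3}(b) gives $S(t)u_k\le k$. It also gives $S(t)u_k\le S(t)u_l$ for $l\ge k$, and $S(t)u_l\to u$ as $l\to\infty$. Thus $S(t)u_k\le u_k$. Distributional solutions in $C([0,\infty);L^1)$ conserve mass, so $S(t)u_k=u_k$. By Lemma \ref{Lchain}, the compactly supported function $v=\beta(u_k)$ is in $H^1$. Testing the stationary equation with $v$ gives $\int|\nabla v|^2=\int g(v)D\cdot\nabla v=0$. So $u_k=0$, a contradiction.
\end{proof}

\section{Consequences for the McKean--Vlasov SDE}

\begin{corollary}
Assume {\rm(i)--(iii)}.
\begin{itemize}
\item[\rm(a)] Let two weak solutions to \eqref{SDE} have the same initial law and marginal densities in $L^\infty(Q)$. Then their time marginals coincide on $[0,T]$.
\item[\rm(b)] In the situation of Theorem \ref{T6}, equation \eqref{SDE} has two weak solutions with initial density $u$ and different time marginals.
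\end{itemize}
\end{corollary}

\begin{proof}
(a) By narrow continuity, the initial law has a bounded density. By It\^o's formula, both families of densities are distributional solutions to \eqref{FP}. Now apply Corollary \ref{C3}.

(b) The coefficients $\beta(\rho)/\rho$ and $Db(\rho)$ are bounded. By the superposition principle (\cite{Tr}, \cite[Section 2]{BR20}), every narrowly continuous $\mathcal P$-valued distributional solution to \eqref{FP} is then the family of marginal densities of a weak solution to \eqref{SDE}. Apply this to $u$ and to $S(t)u$.
\end{proof}

\end{document}
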